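\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Counting adjoint orbits with Gauss sums]{Counting adjoint orbits in characteristic two with Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formulas of Fulman, Guralnick and Stong for the number of nilpotent orbits in the symplectic and even dimensional orthogonal Lie algebras in characteristic $2$, over finite and over algebraically closed fields. No prior classification of these orbits is used. Instead, a finite Fourier transform reduces the orthogonal case to an elementary problem about vectors. The same argument counts the semisimple orthogonal orbits and all orbits over a finite field.
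\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic $2$, a nilpotent element of a symplectic or orthogonal Lie algebra is not determined up to conjugacy by its Jordan form, even over an algebraically closed field. The orbits were classified by Hesselink \cite{He}, and Liebeck and Seitz \cite{LS} gave normal forms and centralizers. These descriptions are intricate, but Fulman, Guralnick and Stong \cite{FGS} deduced from them very simple formulas for the number of orbits. In this paper we prove those formulas directly.

Write $p(n)$ for the number of partitions of $n$, with $p(n/2)=0$ for odd $n$. Put $P(u)=\sum_n p(n)u^n$ and $p_2(n)=\sum_{i=0}^n p(i)p(n-i)$. The first two results are \cite[Theorems 1.1 and 1.2]{FGS}.

\begin{thm} \label{closed}
Suppose that $k$ is algebraically closed of characteristic $2$.
\begin{enumerate}
\item The number of nilpotent $Sp(2n,k)$-orbits in $\fsp(2n,k)$ is the coefficient of $u^n$ in $P(u)^2$.
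\item The number of nilpotent $O(2n,k)$-orbits in $\fso(2n,k)$ is the coefficient of $u^n$ in $(1-u)P(u)^2$.
\end{enumerate}
\end{thm}

\begin{thm} \label{finite}
Suppose that $q$ is even, $n\ge 1$ and $\epsilon=\pm$.
\begin{enumerate}
\item $Sp(2n,q)$ has $p_2(n)$ nilpotent orbits in $\fsp(2n,q)$.
\item $O^\epsilon(2n,q)$ has $\frac12\bigl(p_2(n)+\epsilon\, p(n/2)\bigr)$ nilpotent orbits in $\fso^\epsilon(2n,q)$.
\end{enumerate}
\end{thm}

The proof also applies to elements which are not nilpotent. This gives \cite[Theorem 1.3]{FGS} and the generating functions of that paper for all orbits in even characteristic. We do not discuss odd characteristic.

\begin{thm} \label{general}
Suppose that $q$ is even and $n\ge1$. Let $c_n$ be the number of orbits of $Sp(2n,q)$ on $\fsp(2n,q)$, and $c_n^\epsilon$ the number of orbits of $O^\epsilon(2n,q)$ on $\fso^\epsilon(2n,q)$.
\begin{enumerate}
\item $c_n$ and $c_n^++c_n^-$ both equal the coefficient of $u^n$ in $\prod_{i\ge1}(1-qu^i)^{-2}$.
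\item $c_n^+-c_n^-$ is the coefficient of $u^n$ in $\prod_{i\ge1}(1-qu^{2i})^{-1}$.
\item $O^\epsilon(2n,q)$ has $\frac12\bigl((n+1)q^n-(n-1)q^{n-1}\bigr)$ semisimple orbits in $\fso^\epsilon(2n,q)$.
\end{enumerate}
\end{thm}

Here is the idea. Rather than fix a quadratic form and vary $x\in\fso$, we fix $x$ and vary the quadratic form. The centralizer of $x$ in the symplectic group has an evident family of invariant subspaces $L$, and summing over all $x$ up to conjugacy, they are indexed by pairs of partitions. The Gauss sums over these subspaces form a basis for the invariant functions on quadratic forms. Multiplication by the type $\pm1$ of the form permutes this basis by $L\mapsto L^\perp$, which interchanges the two partitions. So $p_2(n)$ is a dimension and $p(n/2)$ is a trace.

The earlier treatments of the orthogonal case all start from a classification. Spaltenstein \cite{Sp} rewrote Hesselink's list in terms of pairs of partitions. Xue \cite{Xu} extended Hesselink's normal forms to finite fields, which bounds the number of orbits from above, and obtained the exact number by constructing a Springer correspondence. The proof in \cite{FGS} combines the normal forms and component groups of \cite{LS} with a series of $q$-series identities. None of these tools is needed here. Beyond linear algebra, we use the classification of nondegenerate quadratic forms, Fourier inversion on a finite vector space, and the Lefschetz principle.

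Several of our ingredients are known, although we prove them all. The symplectic argument is essentially Kato's \cite{Ka}, and Lemma \ref{kato} is his bijection. Lemma \ref{vectors} is a form of the parametrization of orbits in the enhanced and exotic nilpotent cones \cite{AH,Ka,Tr}. Dutta and Prasad \cite{DP} prove its analogue for finite abelian groups of odd order, and they use the resulting basis and the involution $L\mapsto L^\perp$ to study Weil representations. The isomorphism in Lemma \ref{fourier}(1) was shown to exist by Guest, Previtali and Spiga \cite{GPS}, using character theory. Gauss sums are classical invariants of quadratic forms on finite groups (see \cite{DM,Ta}), and the identity in Lemma \ref{fourier}(2) is of a standard kind. Lemma \ref{tworows} is MacMahon's formula for plane partitions with two rows (see also \cite{Su}). What we believe to be new is the way these are combined in Section \ref{orth} to count orthogonal orbits.

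Section \ref{symp} treats the symplectic groups and Section \ref{orth} the orthogonal groups. Together they prove Theorems \ref{closed} and \ref{finite}. Section \ref{gen} proves Theorem \ref{general}.

\section{Symplectic groups} \label{symp}

Throughout, $k$ is a perfect field of characteristic $2$, and $V$ is a $2n$-dimensional space over $k$ with a nondegenerate alternating form $\langle\ ,\ \rangle$. Put $G=Sp(V)$ and
\begin{align*}
\fsp&=\{y\in \operatorname{End}V : \langle yv,w\rangle=\langle v,yw\rangle \text{ for all } v,w\},\\
\fso&=\{x\in \operatorname{End}V : \langle xv,v\rangle=0 \text{ for all } v\}.
\end{align*}
Polarizing shows that $\fso\subseteq\fsp$, and $G$ acts on both spaces. If $x\in\fso$, then $\langle x^iv,x^jv\rangle$ has the form $\langle w,w\rangle$ or $\langle xw,w\rangle$. Hence
\begin{equation} \label{cyclic}
k[x]v \text{ is totally isotropic for all } x\in\fso,\ v\in V.
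\end{equation}
Since $k$ is perfect, an additive function $\theta:V\to k$ with $\theta(cw)=c^2\theta(w)$ is the square of a linear form. Thus
\begin{equation} \label{square}
\theta=\langle v,\cdot\,\rangle^2 \text{ for a unique } v\in V.
\end{equation}

Partitions are padded with zeros. Sums, inequalities, maxima and minima of partitions are taken coordinatewise.

\subsection{Invariant subspaces}

\begin{lem} \label{jordan}
Let $x\in\fso$ be nilpotent. There are a partition $\lambda$ of $n$ and a basis
\[ x^ae_i,\ x^af_i \qquad (0\le a<\lambda_i) \]
of $V$, with $x^{\lambda_i}e_i=x^{\lambda_i}f_i=0$, in which the only nonzero products are $\langle x^ae_i,x^bf_i\rangle=\langle x^bf_i,x^ae_i\rangle=1$ for $a+b=\lambda_i-1$. This gives a bijection between nilpotent $G$-orbits in $\fso$ and partitions of $n$.
\end{lem}

\begin{proof}
Let $m$ be least with $x^m=0$, and choose $e$ with $x^{m-1}e\neq0$. The vectors $e,xe,\dots,x^{m-1}e$ are independent, so there is $f$ such that $\langle x^ae,f\rangle$ is $1$ for $a=m-1$ and $0$ for all other $a$. By \eqref{cyclic} and self-adjointness, the $2m$ vectors $x^ae,x^af$ have the stated products. So they are a basis of a nondegenerate $x$-invariant subspace. Its orthogonal complement is also $x$-invariant, and we use induction. The Jordan form of $x$ determines $\lambda$, and for each $\lambda$ the stated formulas define an element of $\fso$.
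\end{proof}

Fix such an $x$ and basis, and let $Z$ be the centralizer of $x$ in $G$. Put
\[ H_i=k[x]e_i\oplus k[x]f_i,\qquad E=\bigoplus_i k[x]e_i,\qquad F=\bigoplus_i k[x]f_i. \]
Let $D(\lambda)$ be the set of partitions $\mu$ such that $\bar\mu=\lambda-\mu$ is also a partition. This set is closed under $\mu\mapsto\bar\mu$, maxima and minima. As $\lambda$ runs over the partitions of $n$, the pair $(\mu,\bar\mu)$ runs once over all $p_2(n)$ pairs of partitions of total size $n$.

For $\mu\in D(\lambda)$ define
\[ v_\mu=\sum_i x^{\bar\mu_i}e_i,\qquad L_\mu=\bigoplus_i x^{\bar\mu_i}H_i. \]
We read off from the basis that
\begin{equation} \label{rules}
L_\mu^\perp=L_{\bar\mu},\qquad\text{and}\qquad v_\mu\in L_\nu\iff\mu\le\nu\iff L_\mu\subseteq L_\nu.
\end{equation}

\begin{lem} \label{vectors}
\begin{enumerate}
\item Each $L_\mu$ is $Z$-invariant.
\item Each $Z$-orbit on $V$ contains exactly one of the vectors $v_\mu$.
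\item The indicator functions of the $L_\mu$ are a basis of the space of $Z$-invariant complex functions on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For part 1, we have
\[ x^{\bar\mu_i}V\cap\ker x^{\mu_i}=\bigoplus_j x^{\max(\bar\mu_i,\ \lambda_j-\mu_i)}H_j. \]
The exponent is at least $\bar\mu_j$, because $\bar\mu_i\ge\bar\mu_j$ for $j\ge i$ and $\mu_i\le\mu_j$ for $j\le i$. It equals $\bar\mu_j$ for $j=i$. So $L_\mu=\sum_i\,(x^{\bar\mu_i}V\cap\ker x^{\mu_i})$, which is $Z$-invariant.

For part 2 we use two kinds of elements of $Z$. First, $H_i$ is free on $e_i,f_i$ over $A=k[t]/(t^{\lambda_i})$, with $t$ acting as $x$. The product of two vectors of $H_i$ is the coefficient of $t^{\lambda_i-1}$ in their determinant. So $Z$ contains $SL_2(A)$, acting on $H_i$ alone. Each vector of $H_i$ is $x^s$ times a vector with a unit coordinate, where $0\le s\le\lambda_i$, and $SL_2(A)$ moves it to $x^se_i$. Second, the form identifies $F$ with the dual of $E$. So each $k[x]$-automorphism of $E$ extends to an element of $Z$, acting on $F$ by the inverse transpose.

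By the first remark, a given orbit contains a vector $\sum_i x^{s_i}e_i$ with $0\le s_i\le\lambda_i$. Choose one with $\sum s_i$ minimal. For $i\ne j$ put $c=\max(0,\lambda_j-\lambda_i)$, and apply the automorphism of $E$ which sends $e_i$ to $e_i+x^ce_j$ and fixes the other generators. This changes only the $j$th component of our vector, to $(x^{s_j}+x^{s_i+c})e_j$. If $s_i+c<s_j$, that component can be moved to $x^{s_i+c}e_j$, against minimality. Hence
\[ s_j\le s_i+\max(0,\lambda_j-\lambda_i)\qquad\text{for all } i\neq j. \]
For $i<j$ these inequalities give $s_i\ge s_j$ and $\lambda_i-s_i\ge\lambda_j-s_j$. So our vector is $v_\mu$ with $\mu=\lambda-s\in D(\lambda)$. If $v_\mu$ and $v_\nu$ lie in the same orbit, then part 1 and \eqref{rules} give $\mu\le\nu\le\mu$.

Finally, $L_\nu$ is the disjoint union of the orbits $Zv_\mu$ with $\mu\le\nu$. So the indicator functions of the subspaces are unitriangular in those of the orbits, which proves part 3.
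\end{proof}

\subsection{Nilpotent orbits}

\begin{lem} \label{kato}
The map $(x,v)\mapsto y=x+\langle v,\cdot\,\rangle v$ is a $G$-equivariant bijection $\fso\times V\to\fsp$. Moreover, $x$ and $y$ have the same characteristic polynomial.
\end{lem}

\begin{proof}
The map is clearly equivariant with values in $\fsp$. For $y\in\fsp$, the function $w\mapsto\langle yw,w\rangle$ is additive. By \eqref{square} it equals $\langle v,\cdot\,\rangle^2$ for a unique $v$. This says that $y-\langle v,\cdot\,\rangle v\in\fso$ for a unique $v$, so the map is bijective. By \eqref{cyclic}, $x$ and $y$ agree on $k[x]v$, and they also agree on $V/k[x]v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{closed}(1) and \ref{finite}(1)]
By Lemma \ref{kato}, we are counting $G$-orbits on pairs $(x,v)$ with $x\in\fso$ nilpotent. By Lemmas \ref{jordan} and \ref{vectors}, these correspond to the choices of a partition $\lambda$ of $n$ and $\mu\in D(\lambda)$. There are $p_2(n)$ choices.
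\end{proof}

\section{Orthogonal groups} \label{orth}

Let $\cQ$ be the set of quadratic forms $Q$ on $V$ with
\[ Q(v+w)=Q(v)+Q(w)+\langle v,w\rangle. \]
The stabilizer of $Q$ in $G$ is the orthogonal group $O(Q)$, and its Lie algebra is $\fso$, whatever the choice of $Q$. If $k$ is algebraically closed, then $G$ is transitive on $\cQ$. If $k$ is finite, then $G$ has two orbits $\cQ^+$ and $\cQ^-$, the forms of the two types.

Let $x\in\fso$ have centralizer $Z$ in $G$, and let $Q\in\cQ$. Counting the $G$-orbits on the product of the orbits $G\cdot x$ and $G\cdot Q$ in two ways gives
\begin{equation} \label{swap}
\#\{O(Q)\text{-orbits on } G\cdot x\}=\#\{Z\text{-orbits on } G\cdot Q\}.
\end{equation}
So we study the action of $Z$ on $\cQ$.

\subsection{Finite fields: nilpotent orbits}

Let $k=F_q$ and $\psi(a)=(-1)^{\Tr a}$, where $\Tr$ is the trace to $F_2$. Note that $\psi(a^2)=\psi(a)$. Let $\tau:\cQ\to\{\pm1\}$ be the type of a form. Then
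\begin{equation} \label{type}
\sum_{v\in V}\psi(Q(v))=\tau(Q)\,q^n.
\end{equation}
Indeed, both sides are multiplicative on orthogonal sums. A hyperbolic plane gives $\sum_{a,b}\psi(ab)=q$. An anisotropic plane takes each nonzero value $q+1$ times, and so gives $1-(q+1)=-q$.

For a complex function $h$ on $V$ and a subspace $L$ of $V$, define functions on $\cQ$ by
\[ \hat h(Q)=\sum_{v\in V}h(v)\psi(Q(v)),\qquad \Gamma_L(Q)=|L|^{-1/2}\sum_{v\in L}\psi(Q(v)). \]

\begin{lem} \label{fourier}
\begin{enumerate}
\item The map $h\mapsto\hat h$ is a $G$-equivariant isomorphism from functions on $V$ to functions on $\cQ$.
\item $\tau\,\Gamma_L=\Gamma_{L^\perp}$ for every subspace $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariance is clear. Fix $Q\in\cQ$. By \eqref{square}, each form in $\cQ$ is $Q+\langle w,\cdot\,\rangle^2$ for a unique $w\in V$, and
\[ \hat h\bigl(Q+\langle w,\cdot\,\rangle^2\bigr)=\sum_{v\in V}h(v)\psi(Q(v))\,\psi(\langle w,v\rangle). \]
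As a function of $w$, this is the Fourier transform of $v\mapsto h(v)\psi(Q(v))$. Part 1 follows by Fourier inversion.

For part 2, \eqref{type} gives
\begin{align*}
\tau(Q)\,q^n\sum_{v\in L}\psi(Q(v))&=\sum_{v\in L}\sum_{w\in V}\psi\bigl(Q(v)+Q(v+w)\bigr)\\
&=\sum_{w\in V}\psi(Q(w))\sum_{v\in L}\psi(\langle v,w\rangle)=|L|\sum_{w\in L^\perp}\psi(Q(w)).
\end{align*}
Now use $q^n=|L|^{1/2}|L^\perp|^{1/2}$.
\end{proof}

\begin{thm} \label{trace}
Let $Z$ be a subgroup of $G$. Let $\cL$ be a set of subspaces of $V$, closed under $L\mapsto L^\perp$, whose indicator functions are a basis of the $Z$-invariant functions on $V$.
\begin{enumerate}
\item The $\Gamma_L$ with $L\in\cL$ are a basis of the $Z$-invariant functions on $\cQ$.
\item If $N^\epsilon$ is the number of $Z$-orbits on $\cQ^\epsilon$, then
\[ N^++N^-=|\cL|,\qquad N^+-N^-=\#\{L\in\cL: L=L^\perp\}. \]
\end{enumerate}
\end{thm}

\begin{proof}
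Part 1 is immediate from Lemma \ref{fourier}(1). The space of $Z$-invariant functions on $\cQ$ has a second basis, the indicator functions of the orbits. In that basis we see that its dimension is $N^++N^-$, and that multiplication by $\tau$ has trace $N^+-N^-$. By Lemma \ref{fourier}(2), multiplication by $\tau$ permutes the first basis by $L\mapsto L^\perp$. So its trace is the number of fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(2)]
Let $x\in\fso$ be nilpotent with partition $\lambda$. By Lemma \ref{vectors} and \eqref{rules}, Theorem \ref{trace} applies to the centralizer of $x$, with $\cL=\{L_\mu:\mu\in D(\lambda)\}$. We have $L_\mu=L_\mu^\perp$ exactly when $\mu=\bar\mu$. Now sum over $\lambda$ and use \eqref{swap}. The numbers of nilpotent orbits for the two types have sum $p_2(n)$. Their difference is the number of pairs $(\mu,\mu)$ of total size $n$, which is $p(n/2)$.
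\end{proof}

\subsection{Algebraically closed fields: nilpotent orbits}

Now let $k$ be algebraically closed. Fix a nilpotent $x\in\fso$ and keep the notation of Section \ref{symp}. By \eqref{rules}, $L_\mu$ is totally isotropic exactly when $\mu$ belongs to
\[ D_0(\lambda)=\{\mu\in D(\lambda):\mu\le\bar\mu\}=\{\mu\in D(\lambda):2\mu\le\lambda\}. \]
On such a subspace, each $Q\in\cQ$ is additive, and so is the square of a linear form. Put
\[ I(Q)=\{\mu\in D_0(\lambda): Q \text{ vanishes on } L_\mu\}. \]
This depends only on the $Z$-orbit of $Q$.

\begin{lem} \label{separate}
If $I(Q)=I(Q')$, then $Q$ and $Q'$ lie in the same $Z$-orbit.
\end{lem}

\begin{proof}
In the basis of Lemma \ref{jordan}, the bilinear form, $x$ and the $L_\mu$ are defined over $F_2$. So for fixed $\lambda$ the lemma is a first order statement about the field $k$. By the Lefschetz principle, such a statement holds in every algebraically closed field of characteristic $2$ if it holds in one \cite[Section 2.2]{Ma}. So we may take $k=\overline{F}_2$.

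Choose $q$ so that $Q$ and $Q'$ have coefficients in $F_q$, and write $L(q)$ for the $F_q$-points of a subspace $L$. We compute the Gauss sums of $Q$ over $F_{q^2}$. Choose $\eta\in F_{q^2}$ with $\eta+\eta^q=1$. For $a,b\in V(q)$, the trace from $F_{q^2}$ to $F_q$ of
\[ Q(a+\eta b)=Q(a)+\eta\langle a,b\rangle+\eta^2Q(b) \]
is $\langle a,b\rangle+Q(b)$. Hence, with $\psi$ the character of $F_q$, the Gauss sum over $L_\mu(q^2)$ is
\[ \Gamma_{L_\mu(q^2)}(Q)=\frac1{|L_\mu(q)|}\sum_{a,b\in L_\mu(q)}\psi\bigl(\langle a,b\rangle+Q(b)\bigr)=\sum_{b\in L_\nu(q)}\psi(Q(b)), \]
where $L_\nu=L_\mu\cap L_\mu^\perp$, that is, $\nu=\min(\mu,\bar\mu)\in D_0(\lambda)$. On $L_\nu$ the form $Q$ is the square of a linear form. So the last sum is $|L_\nu(q)|$ if $\nu\in I(Q)$, and is $0$ otherwise.

Thus $Q$ and $Q'$ have the same Gauss sum over every $L_\mu(q^2)$. By Theorem \ref{trace}(1) for the field $F_{q^2}$, they are not separated by any function invariant under the centralizer of $x$ in $Sp(2n,q^2)$. So they are conjugate under that subgroup of $Z$.
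\end{proof}

\begin{thm} \label{closedorbits}
The $Z$-orbits on $\cQ$ are in bijection with $D_0(\lambda)$.
\end{thm}

\begin{proof}
By Lemma \ref{separate}, it suffices to show that the sets $I(Q)$ are exactly the sets $\{\nu\in D_0(\lambda):\nu\le\mu\}$ with $\mu\in D_0(\lambda)$.

The set $I(Q)$ contains $0$ and is closed downwards in $D_0(\lambda)$. If $\mu,\nu\in I(Q)$, then $\max(\mu,\nu)\in D_0(\lambda)$, so $Q$ is additive on $L_{\max(\mu,\nu)}=L_\mu+L_\nu$ and vanishes there. So $I(Q)$ has a greatest element, and is of the stated form.

Conversely, define $Q^\circ\in\cQ$ by $Q^\circ(e+f)=\langle e,f\rangle$ for $e\in E$ and $f\in F$. For $\nu\in D_0(\lambda)$, the subspace $L_\nu=(L_\nu\cap E)\oplus(L_\nu\cap F)$ is totally isotropic, so $Q^\circ$ vanishes on it. Given $\mu\in D_0(\lambda)$, the form $Q^\circ+\langle v_{\bar\mu},\cdot\,\rangle^2$ therefore vanishes on $L_\nu$ exactly when $v_{\bar\mu}\in L_\nu^\perp=L_{\bar\nu}$. By \eqref{rules}, this means $\nu\le\mu$.
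\end{proof}

It remains to count. We use the familiar device of exchanging tails at the first crossing.

\begin{lem} \label{tworows}
For $n\ge1$, the number of pairs of partitions $\mu\le\nu$ of total size $n$ is $p_2(n)-p_2(n-1)$.
\end{lem}

\begin{proof}
We match the pairs of size $n$ with $\mu\not\le\nu$ with all pairs $(\alpha,\beta)$ of size $n-1$. Let $i$ be least with $\mu_i>\nu_i$, and put
\begin{align*}
\alpha&=(\mu_1-1,\dots,\mu_i-1,\ \nu_i,\nu_{i+1},\dots),\\
\beta&=(\nu_1+1,\dots,\nu_{i-1}+1,\ \mu_{i+1},\mu_{i+2},\dots).
\end{align*}
These are partitions of total size $n-1$, and $i$ is the least index with $\beta_i\le\alpha_i+1$. Conversely, every pair $(\alpha,\beta)$ has such a least index $i$. Then
\begin{align*}
\mu&=(\alpha_1+1,\dots,\alpha_i+1,\ \beta_i,\beta_{i+1},\dots),\\
\nu&=(\beta_1-1,\dots,\beta_{i-1}-1,\ \alpha_{i+1},\alpha_{i+2},\dots)
\end{align*}
are partitions with $\mu_j\le\nu_j$ for $j<i$ and $\mu_i>\nu_i$. The two maps are mutually inverse.
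\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}(2)]
By \eqref{swap}, Lemma \ref{jordan} and Theorem \ref{closedorbits}, the nilpotent orbits correspond to the pairs of partitions $\mu\le\bar\mu$ of total size $n$. By Lemma \ref{tworows}, these have generating function $(1-u)P(u)^2$.
\end{proof}

{\it Remark:} The pairs $\mu\le\bar\mu$ are the parameter set found by Spaltenstein \cite{Sp}. The proof of Theorem \ref{closedorbits} gives an explicit representative $(x,\,Q^\circ+\langle v_{\bar\mu},\cdot\,\rangle^2)$ for each of them.

\section{General orbits} \label{gen}

Let $k=F_q$. Below, $\phi$ runs over the monic irreducible polynomials in $k[t]$. Theorem \ref{trace} does not involve nilpotence, so we need only extend Lemmas \ref{jordan} and \ref{vectors}.

\begin{lem} \label{primary}
\begin{enumerate}
\item The $G$-orbits on $\fso$ correspond to the families of partitions $(\lambda^\phi)$ with $\sum_\phi \deg(\phi)\,|\lambda^\phi|=n$. The semisimple orbits are those in which all parts equal $1$.
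\item For $x$ in the orbit $(\lambda^\phi)$, the centralizer $Z$ of $x$ admits a set $\cL$ as in Theorem \ref{trace}. It is indexed by $\prod_\phi D(\lambda^\phi)$, and $L\mapsto L^\perp$ acts by $\mu\mapsto\bar\mu$ in each factor.
\end{enumerate}
\end{lem}

\begin{proof}
Since $x$ is self-adjoint, $V$ is the orthogonal sum of its primary components $V_\phi$, and $Z$ is the product of the corresponding centralizers. On $V_\phi$ take the Jordan decomposition $x=s+y$. Here $s$ is a polynomial in $x$ with $\phi(s)=0$, and $y$ is nilpotent. Thus $V_\phi$ is a vector space over the field $K=k[t]/(\phi)$, with $t$ acting as $s$. There is a unique $K$-valued form on $V_\phi$ with
\[ \Tr_{K/k}\bigl(c\,\langle v,w\rangle_K\bigr)=\langle cv,w\rangle\qquad\text{for all } c\in K. \]
It is $K$-bilinear and nondegenerate, and \eqref{cyclic} gives $\langle v,v\rangle_K=\langle yv,v\rangle_K=0$. So $y$ is a nilpotent element of $\fso$ for this symplectic space over $K$. Conversely, any such space and element $y$ arise in this way, from the form $\Tr_{K/k}\langle\ ,\ \rangle_K$ and the operator $t+y$.

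The $k$-linear isometries which intertwine two operators $x$ are exactly the $K$-linear isometries which intertwine the corresponding operators $y$. Also, a $K$-subspace has the same orthogonal complement for both forms. So Lemma \ref{jordan} over $K$ gives part 1. Lemma \ref{vectors} over $K$ gives part 2, with $\cL$ the set of subspaces $\bigoplus_\phi L_{\mu^\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Unique factorization in $k[t]$ gives
\begin{equation} \label{zeta}
\prod_\phi\frac{1}{1-u^{\deg\phi}}=\frac{1}{1-qu},\qquad\text{and hence}\qquad\prod_\phi P(u^{\deg\phi})=\prod_{i\ge1}\frac1{1-qu^i}.
\end{equation}

The number of $Z$-orbits on $V$ is $|\cL|$. So by Lemma \ref{kato}, $c_n$ is the sum of $|\cL|$ over the $G$-orbits on $\fso$. By \eqref{swap} and Theorem \ref{trace}, so is $c_n^++c_n^-$. By Lemma \ref{primary}, this sum counts the choices of a pair of partitions for each $\phi$, and has generating function $\prod_\phi P(u^{\deg\phi})^2$. In the same way, $c_n^+-c_n^-$ counts the choices in which each pair has the form $(\mu,\mu)$, and has generating function $\prod_\phi P(u^{2\deg\phi})$. Parts 1 and 2 now follow from \eqref{zeta}.

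For part 3, note that if $\lambda=(1^m)$ with $m\ge1$, then $D(\lambda)=\{0,\lambda\}$, and $\mu\mapsto\bar\mu$ has no fixed point. So the two types have equally many semisimple orbits. By \eqref{zeta}, the sum of the two numbers has generating function
\[ \prod_\phi\Bigl(1+2\sum_{m\ge1}u^{m\deg\phi}\Bigr)=\prod_\phi\frac{1-u^{2\deg\phi}}{(1-u^{\deg\phi})^2}=\frac{1-qu^2}{(1-qu)^2}. \]
For $n\ge1$, the coefficient of $u^n$ is $(n+1)q^n-(n-1)q^{n-1}$.
\end{proof}

\end{document}
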